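\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LL}{\mathcal{L}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\begin{document}

\title[$C^2$ estimates for the modified $\sigma_2$ curvature equation]{A short proof of the $C^2$ estimates for the modified $\sigma_2$ curvature equation on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global $C^2$ estimate of Chen and Wei for the modified $\sigma_2$ curvature equation with nonnegative prescribed boundary mean curvature. The double normal derivative is controlled by a logarithmic barrier depending only on the distance to the boundary. The estimate is uniform in the parameter $t\le 1$, and it localizes in every dimension.
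\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth compact Riemannian manifold of dimension $n\ge3$, and the boundary $\pa M$ is regarded as part of $M$. Following Gursky--Viaclovsky \cite{GV}, put
\[
A^t_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{t}{2(n-1)}R_g\,g\Big),
\]
so that $A_g:=A^1_g$ is the Schouten tensor. For a symmetric two-tensor $W$ let
\[
\sigma_1(W)=\tr W,\qquad \sigma_2(W)=\tfrac12\big((\tr W)^2-|W|^2\big),
\]
with traces and norms taken in $g$. We write $W\in\Gamma_2^+$ when both are positive. For the conformal metric $g_u=e^{-2u}g$ one has
\begin{equation}\label{conf}
\begin{gathered}
A_{g_u}=\nabla^2u+\nabla u\otimes\nabla u-\tfrac12|\nabla u|^2g+A_g,\\
A^t_{g_u}=A_{g_u}+\frac{1-t}{n-2}(\tr A_{g_u})\,g.
\end{gathered}
\end{equation}
Let $\vec n$ be the inward unit normal of $\pa M$, let $L=-\nabla\vec n|_{T\pa M}$, and let $h_g=\tr L/(n-1)$ be the mean curvature. Given $t\le1$, the problem under study is
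\begin{equation}\label{main}
\begin{cases}
\sigma_2^{1/2}(A^t_{g_u})=f(x,u),\quad A^t_{g_u}\in\Gamma_2^+ &\text{in } M,\\[2pt]
\dfrac{\pa u}{\pa\vec n}+h_g=c(x,u) &\text{on }\pa M.
\end{cases}
\end{equation}

Interior $C^2$ estimates for such equations are well understood; see Guan--Wang \cite{GW} and S.~Chen \cite{Chen1}. The first boundary estimates required $\pa M$ to be umbilic or totally geodesic; see Jin--Li--Li \cite{JLL}, S.~Chen \cite{Chen2} and He--Sheng \cite{HS}. Jiang--Trudinger \cite{JT} covered Euclidean domains when $c>0$, and Li--Nguyen \cite{LN} showed that for $t=1$ the boundary estimate can fail when $c<0$. Arbitrary boundaries with $c\ge0$ were treated by Chen and Wei: they proved local estimates for $t=1$ and $c=c(x)e^{-u}$ in \cite{CW1}, and the following theorem in \cite{CW2}.

\begin{thm}\label{thm:global}
Let $f\in C^2(M\times\R)$ be positive, let $c\in C^3(\pa M\times\R)$ be nonnegative, and let $u\in C^4(M)$ solve \eqref{main} for some $t\le1$. Then
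\[
\sup_M|\nabla^2u|\le C,
\]
where $C$ depends only on
\begin{equation}\label{data}
g,\quad c,\quad |u|_{C^1(M)},\quad \sup_M\big(f+|f_x|+|f_z|+|f_{xx}|+|f_{xz}|+|f_{zz}|\big)
\end{equation}
and on $\sup_M 1/f$, with $f=f(x,z)$ and its derivatives evaluated at $(x,u(x))$. In particular, $C$ does not depend on $t$.

If $t<1$, the estimate also holds for $c$ of arbitrary sign, with $C$ depending only on \eqref{data} and $t$.
\end{thm}

Our purpose is to give a short and self-contained proof. As in \cite{CW2}, we follow the two steps of Lions--Trudinger--Urbas \cite{LTU}: reduce everything to the double normal derivative $u_{nn}$ on $\pa M$, and then estimate $u_{nn}$. For Hessian and curvature equations the second step usually relies on convexity of the domain; see \cite{MQ} and, recently, \cite{Lyu,Qiu}. Here no convexity is available, and this step is the bulk of \cite{CW2}. There one takes an extension $v$ of $\pa u/\pa\vec n+h_g-c$, builds a test function from $v+v^{7/5}$, feeds in the first step, and proves two algebraic claims. A case analysis on the eigenvalues of the tangential part of $A^t_{g_u}$ then finishes the argument. The different proof in \cite{CW1} first bounds the tangential Laplacian, using the full second derivative of $\sigma_2$, and then needs a further barrier construction for $u_{nn}$.

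Three observations remove most of this work.
\begin{enumerate}
\item For every $t\le1$ the equation reads $\tr V=\kappa\sqrt{|V|^2+2f^2}$, where $V=A_{g_u}$ and $\kappa\in(0,1]$ is a constant. The linearized operator then has bounded coefficients, and $t$ plays no further role.
\item If $\theta$ is the normal--normal coefficient of this operator, then its second order part is the tangential Laplacian up to $O(\sqrt\theta)$. This one fact replaces the analysis of eigenvalues.
\item It is enough to prove $u_{nn}\le C(1+\sup_M|\nabla^2u|)^{1/2}$ on $\pa M$. This is a boundary gradient estimate for $v$. It follows from the classical logarithmic barrier, with no input from the first step.
\end{enumerate}

Several ingredients are borrowed. The reduction is that of \cite{LTU} and \cite[\S2.1]{CW2}, written in tensor form, and its interior part is the standard computation of \cite{GW,Chen1}. The function $v$ and the way the sign of $c$ enters are taken from \cite{CW2}. Writing a $\sigma_2$ equation as ``trace equals norm'' is a familiar device; see for instance \cite{SY}. Bounding $u_{nn}$ by a small multiple of the full Hessian is a strategy found in \cite[Lemma 2.2]{JT}. The barrier is the one used for quasilinear equations in \cite[Chapter 14]{GT}.

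The argument also gives local estimates. In \cite{CW2} these were obtained on three-manifolds, and in \cite{CW1} for $t=1$.

\begin{thm}\label{thm:local}
Let $f$, $c\ge0$, $t\le1$ and $u$ be as in Theorem \ref{thm:global}, and let $\mathcal O\Subset\mathcal O_1$ be relatively open subsets of $M$. Then $\sup_{\mathcal O}|\nabla^2u|\le C$. Here $C$ depends only on $\mathcal O$, $\mathcal O_1$, the quantities \eqref{data} and $\sup 1/f$, where the norm of $u$ and the suprema are taken over $\mathcal O_1$.
\end{thm}

\begin{convention}
Subscripts denote covariant derivatives in an orthonormal frame, and repeated indices are summed. Latin indices run from $1$ to $n$, and Greek indices from $1$ to $n-1$. Unless more is allowed explicitly, constants $C$ and those implicit in $O(\cdot)$ depend only on \eqref{data}.
\end{convention}

Section \ref{Sect2} proves Theorem \ref{thm:global}, with the reduction in Subsection \ref{Sub1} and the double normal derivative in Subsection \ref{Sub2}. Section \ref{Sect3}, which is not needed for Theorem \ref{thm:global}, proves Theorem \ref{thm:local}.

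\section{The global $C^2$ estimate}\label{Sect2}

Put $V=A_{g_u}$ and $\tau=\frac{1-t}{n-2}\ge0$. By \eqref{conf},
\[
\sigma_1(A^t_{g_u})=(1+n\tau)\tr V,\qquad 2\sigma_2(A^t_{g_u})=\kappa^{-2}(\tr V)^2-|V|^2,
\]
where $\kappa=\big(1+2(n-1)\tau+n(n-1)\tau^2\big)^{-1/2}\in(0,1]$. So the first line of \eqref{main} becomes
\begin{equation}\label{eq}
\tr V=\kappa\rho,\qquad \rho:=\sqrt{|V|^2+2f^2}.
\end{equation}
Its linearization is the operator
\[
\LL=a^{ij}\nabla_i\nabla_j+\big(2a^{kj}u_j-(\tr a)\,u_k\big)\nabla_k,\qquad a^{ij}=\delta_{ij}-\kappa\frac{V_{ij}}{\rho}.
\]
Since $|V|<\rho$, the eigenvalues of $a$ lie in $(0,2)$. Hence $\LL$ is elliptic with bounded coefficients. Also $\tr a=n-\kappa^2\ge n-1$. We let $\LL$ act on tensors, and write $\LL u_k$ and $\LL u_{11}$ for components of $\LL(\nabla u)$ and $\LL(\nabla^2u)$. Finally, set
\[
m=1+|\nabla^2u|,\qquad M^*=\sup_M m,
\]
so that $\rho\le Cm$ and $m\le C(1+\rho)$.

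\begin{lemma}\label{lem:diff}
At every point and in every orthonormal frame,
\[
\LL u=O(1),\qquad \LL u_k=O(1),\qquad \LL u_{11}+\LL|\nabla u|^2\ge(n-1)u_{11}^2-Cm.
\]
\end{lemma}

\begin{proof}
The function $\rho$ is the norm of $Z=(V,\sqrt2f)$. Thus $\rho_k=\langle Z,Z_k\rangle/\rho$, and the Cauchy--Schwarz inequality gives $\rho_{11}\ge\langle Z,Z_{11}\rangle/\rho$. Write $f_k$, $f_{11}$ for derivatives of $x\mapsto f(x,u(x))$. Since $f\le\rho$, equation \eqref{eq} and its first two derivatives give
\[
a^{ij}V_{ij}=\frac{2\kappa f^2}{\rho}=O(1),\qquad
a^{ij}V_{ij,k}=\frac{2\kappa ff_k}{\rho}=O(1),
\]
\[
a^{ij}V_{ij,11}\ge\frac{2\kappa ff_{11}}{\rho}\ge-Cm.
\]
On the other hand, \eqref{conf} and the Ricci identities $u_{ijk}=u_{kij}+O(1)$, $u_{ij11}=u_{11ij}+O(m)$ give
\begin{gather*}
a^{ij}V_{ij}=\LL u+O(1),\qquad a^{ij}V_{ij,k}=\LL u_k+O(1),\\
a^{ij}V_{ij,11}=\LL u_{11}+2a^{ij}u_{1i}u_{1j}-(\tr a)\sum_ku_{1k}^2+O(m).
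\end{gather*}
The first two assertions follow. For the third, use $\tr a\ge n-1$ and
\[
\LL|\nabla u|^2=2a^{ij}u_{ki}u_{kj}+2u_k\LL u_k\ge2a^{ij}u_{1i}u_{1j}-C.\qedhere
\]
\end{proof}

Fix a small $\delta>0$ and a smooth function $d\ge0$ on $M$ that equals the distance to $\pa M$ on the closed collar $M_\delta$ of width $\delta$. At points of $M_\delta$ the index $n$ refers to $e_n=\nabla d$; there $d_{nj}=0$. Extend $c$ to $M\times\R$ by making it constant along normal geodesics and cutting off away from $M_\delta$. This preserves the condition $c\ge0$. Define
\begin{equation}\label{v}
\varphi(x,z)=c(x,z)+\frac{\Delta d}{n-1},\qquad v=\langle\nabla u,\nabla d\rangle-\varphi(x,u).
\end{equation}
Since $\Delta d=-(n-1)h_g$ on $\pa M$, the boundary condition says that $v=0$ on $\pa M$. Moreover,
\begin{equation}\label{X}
v_i=u_{ki}d_k-X_i,\qquad X_i:=\varphi_{x_i}+\varphi_zu_i-d_{ki}u_k=O(1).
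\end{equation}
In particular, $v_n=u_{nn}+O(1)$ in $M_\delta$.

\subsection{Reduction to the double normal derivative}\label{Sub1}

Neither the sign of $c$ nor a lower bound for $f$ is used in this subsection.

\begin{thm}\label{thm:reduction}
We have $M^*\le C\big(1+\sup_{\pa M}u_{nn}^+\big)$.
\end{thm}

\begin{proof}
Let $\ell(x)$ be the largest eigenvalue of the symmetric tensor
\[
U_{ij}=u_{ij}+|\nabla u|^2\delta_{ij}-X_id_j-X_jd_i=u_{ij}+O(1).
\]
From $\tr V>0$ we get $\tr U\ge-C$, and therefore
\begin{equation}\label{ml}
m\le C(1+\ell^+).
\end{equation}
The one-form $X$ is affine in $\nabla u$, with coefficients that are $C^2$ functions of $(x,u)$. Hence $\nabla X=O(m)$, and $\LL u_k=O(1)$ implies $\LL X=O(m)$. By Lemma \ref{lem:diff},
\begin{equation}\label{LU}
(\LL U)_{11}\ge(n-1)u_{11}^2-Cm.
\end{equation}

On $\pa M$, \eqref{X} gives $U_{\alpha n}=v_\alpha=0$, so $\vec n$ is an eigenvector of $U$. If $e_1$ is a unit vector tangent to $\pa M$, then $v|_{\pa M}=0$ gives $v_{11}=-L_{11}v_n=O(m)$. Also $v_{11}=u_{n11}+O(m)$ by \eqref{v}, and $U_{11,n}=u_{11n}+O(m)=u_{n11}+O(m)$. Together with \eqref{ml}, this yields a constant $C_0$ such that
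\begin{equation}\label{Un}
|U_{11,n}|\le C_0\,\ell\qquad\text{at points of $\pa M$ where $\ell\ge1$}.
\end{equation}

Put $\Lambda=C_0+1$, and let $e^{\Lambda d}\ell$ attain its maximum $\mu$ over $M$ at $x_0$. By \eqref{ml} it suffices to bound $\ell(x_0)$, and we may assume $\ell(x_0)\ge1$. Let $e_1$ be a unit eigenvector for $\ell(x_0)$. Extend it to a unit vector field $\xi$ by parallel transport along the geodesics issuing from $x_0$. Then
\begin{equation}\label{touch}
U(\xi,\xi)\le\mu e^{-\Lambda d},\qquad\text{with equality at }x_0.
\end{equation}

\emph{Case 1: $x_0\notin\pa M$.} At $x_0$ we have $\LL\big(U(\xi,\xi)\big)=(\LL U)_{11}$, $u_{11}=\ell+O(1)$ and $m\le C\ell$. So \eqref{LU} and \eqref{touch} give
\[
\ell^2-C\ell\le(\LL U)_{11}\le\mu\,\LL e^{-\Lambda d}\le C\ell,
\]
and $\ell(x_0)\le C$.

\emph{Case 2: $x_0\in\pa M$.} Since $\vec n$ is an eigenvector of $U$, we may choose $e_1$ either tangential or equal to $\vec n$. If it is tangential, differentiating \eqref{touch} along the inward normal geodesic gives $U_{11,n}\le-\Lambda\ell$, contrary to \eqref{Un}. Hence $\ell(x_0)=U_{nn}(x_0)\le u_{nn}(x_0)+C$.
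\end{proof}

\subsection{The double normal derivative}\label{Sub2}

In the collar $M_\delta$ put
\[
\theta=a^{nn}=1-\kappa V_{nn}/\rho\in(0,2).
\]
The next lemma contains everything that the barrier argument needs from the equation.

\begin{lemma}\label{lem:collar}
At every point of $M_\delta$:
\begin{enumerate}
\item[(a)] $f\le Cm\sqrt\theta$;
\item[(b)] $\LL d=-(n-1)(v+c)+O(\sqrt\theta)$;
\item[(c)] $\LL v=O(1+m\sqrt\theta)$;
\item[(d)] either $\theta\ge\frac12$ or $m\le C(1+|v_n|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rho-|V_{nn}|\le\rho\theta$ and $\rho+|V_{nn}|\le2\rho$,
\begin{equation}\label{key}
2f^2+\sum_{(i,j)\ne(n,n)}V_{ij}^2=\rho^2-V_{nn}^2\le2\rho^2\theta.
\end{equation}
This gives (a), and also $|V_{\alpha i}|\le\rho\sqrt{2\theta}$. Consequently
\[
a^{\alpha\beta}=\delta_{\alpha\beta}+O(\sqrt\theta),\qquad a^{nj}=O(\sqrt\theta),\qquad \tr a=n-1+O(\sqrt\theta).
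\]
As $d_{nj}=0$, we obtain
\[
\LL d=a^{\alpha\beta}d_{\alpha\beta}+2a^{nj}u_j-(\tr a)\,u_n=\Delta d-(n-1)u_n+O(\sqrt\theta),
\]
which is (b) by \eqref{v}.

Next, Lemma \ref{lem:diff} gives $\LL[\varphi(x,u)]=\varphi_z\LL u+O(1)=O(1)$, and so
\[
\LL v=d_k\LL u_k+2a^{ij}u_{ki}d_{kj}+O(1)=2a^{i\beta}u_{\alpha i}d_{\alpha\beta}+O(1).
\]
Since $u_{\alpha i}=V_{\alpha i}+O(1)=O(1+m\sqrt\theta)$, this proves (c).

Finally, if $\theta<\frac12$, then $\rho<2V_{nn}=2v_n+O(1)$, which gives (d).
\end{proof}

\begin{thm}\label{thm:normal}
If $c\ge0$, then
\[
\sup_{\pa M}u_{nn}\le C\sqrt{M^*},
\]
where $C$ depends only on \eqref{data} and $\sup_M1/f$. If $t<1$, the same holds for $c$ of arbitrary sign, with $C$ depending only on \eqref{data} and $t$.
\end{thm}

\begin{proof}
In this proof constants may have the dependence just stated. Let $\bar v=1+\sup_M|v|\le C$. For parameters $K\ge1$ and $q\ge1/\delta$, to be fixed below, set
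\[
\psi(r)=\frac1K\log\big(1+Kqe^{K\bar v}r\big),\qquad r\ge0.
\]
Then
\begin{equation}\label{psi}
\psi(0)=0,\qquad\psi(\delta)\ge\bar v,\qquad\psi'=qe^{K(\bar v-\psi)},\qquad\psi''=-K(\psi')^2.
\end{equation}
We shall choose $K$ and $q$ so that $v\le\psi(d)$ in $M_\delta$. By \eqref{psi} this inequality holds on the boundary of $M_\delta$.

Suppose that $v-\psi(d)$ has a positive maximum over $M_\delta$, necessarily at an interior point. We compute at that point, and write $p=\psi'(d)$. Since $0<\psi<v<\bar v$ there,
\[
v>0,\qquad p>q,\qquad p=v_n\le Cm.
\]
Moreover, $0\ge\LL\big(v-\psi(d)\big)=\LL v-p\,\LL d+Kp^2\theta$. By Lemma \ref{lem:collar}(b),(c),
\begin{equation}\label{barrier}
Kp^2\theta+(n-1)p\,(v+c)\le C\big(1+m\sqrt\theta\big).
\end{equation}
We claim that, with $C_1$ independent of $K$ and $q$,
\begin{equation}\label{claim}
Kp^2\le C_1\big(M^*+p^2\big).
\end{equation}

Assume first that $c\ge0$. The second term in \eqref{barrier} is then nonnegative, and $1\le Cm\sqrt\theta$ by Lemma \ref{lem:collar}(a). Therefore
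\[
Kp^2\sqrt\theta\le Cm.
\]
If $\theta\ge\frac12$, this gives $Kp^2\le CM^*$. If $\theta<\frac12$, we use $1/\sqrt\theta\le Cm$ and Lemma \ref{lem:collar}(d) to get $Kp^2\le Cm^2\le C(1+p^2)$. In both cases \eqref{claim} holds.

If instead $t<1$ and $c$ is arbitrary, then $\theta\ge1-\kappa>0$ and $p\,|v+c|\le Cm$. So \eqref{barrier} gives $K(1-\kappa)p^2\le Cm$, and \eqref{claim} holds again.

Now take
\[
K=C_1+1,\qquad q=\delta^{-1}+\sqrt{C_1M^*}.
\]
Then \eqref{claim} reads $p^2\le C_1M^*$, contradicting $p>q$. Hence $v\le\psi(d)$ in $M_\delta$. Both sides vanish on $\pa M$, so there
\[
u_{nn}\le v_n+C\le\psi'(0)+C=qe^{K\bar v}+C\le C\sqrt{M^*}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Theorems \ref{thm:reduction} and \ref{thm:normal} give $M^*\le C(1+\sqrt{M^*})$. Hence $M^*\le C$.
\end{proof}

\section{The local $C^2$ estimate}\label{Sect3}

Lemmas \ref{lem:diff} and \ref{lem:collar} and the inequalities \eqref{ml}--\eqref{Un} are pointwise. They therefore hold in $\mathcal O_1$ with constants depending only on the data there. To localize, we use the term $(n-1)pv$ in \eqref{barrier}, which was discarded above.

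\begin{proof}[Proof of Theorem \ref{thm:local}]
Constants now depend on the quantities listed in Theorem \ref{thm:local}. Choose a smooth $\zeta:M\to[0,1]$ with compact support in $\mathcal O_1$, such that $\zeta=1$ on $\mathcal O$ and $\zeta_n=0$ on $\pa M$. Let $\zeta^4e^{\Lambda d}\ell$ attain its maximum $\mu$ at $x_0$, and put $s=\zeta(x_0)$. By \eqref{ml} it suffices to bound $\mu$ from above. So we may assume $\mu\ge1$ and $\ell(x_0)\ge1$. Then $s>0$ and $\zeta^4m\le C\mu$.

We repeat the proof of Theorem \ref{thm:reduction} with $\mu\zeta^{-4}e^{-\Lambda d}$ on the right of \eqref{touch}. In Case 1 we get $\ell^2-C\ell\le Cs^{-2}\ell$ at $x_0$, so $\mu\le C$. Case 2 is unchanged because $\zeta_n=0$. It leaves us with
\begin{equation}\label{loc1}
x_0\in\pa M,\qquad\mu\le s^4u_{nn}(x_0)+C.
\end{equation}

On the compact set $\Omega=M_\delta\cap\{\zeta\ge s/2\}$ we have $M^*_\Omega:=\sup_\Omega m\le C\mu s^{-4}$. Let $\bar v=1+\sup_{\mathcal O_1}|v|$, define $\psi$ as before, and put
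\[
w=2(\zeta-s)/s,\qquad\eta=\bar v\,w^4.
\]
Then $v-\psi(d)-\eta\le0$ at the points of $\Omega$ where $d=0$, $d=\delta$ or $\zeta=s/2$. Suppose this function has a positive maximum over $\Omega$, necessarily at an interior point. There $p=\psi'(d)>q$, $w^4\le\eta<v<\bar v$ and $|w|<1$. Since $\nabla w$ and $\nabla^2w$ are $O(s^{-1})$, there is a constant $C_2$ with
\[
|\nabla\eta|\le C_2s^{-1},\qquad|\LL\eta|\le Cs^{-2}w^2\le C_2\big(1+s^{-4}v\big).
\]
If $q\ge2C_2s^{-4}$, it follows that $|v_n-p|=|\eta_n|\le p/2$ and $|\LL\eta|\le C_2+pv/2$. The extra term $\LL\eta$ on the right of \eqref{barrier} is thus absorbed, and
\[
Kp^2\theta\le C\big(1+m\sqrt\theta\big).
\]
Exactly as before, this implies $Kp^2\le C_1(M^*_\Omega+p^2)$, with $C_1$ independent of $K$, $q$ and $s$. The choice
\[
K=C_1+1,\qquad q=\delta^{-1}+2C_2s^{-4}+\sqrt{C_1M^*_\Omega}
\]
contradicts $p>q$. Hence $v\le\psi(d)+\eta$ in $\Omega$. Equality holds at $x_0$, where $\nabla\eta=0$, so
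\[
u_{nn}(x_0)\le qe^{K\bar v}+C\le C\big(s^{-4}+s^{-2}\sqrt\mu\big).
\]
With \eqref{loc1} this gives $\mu\le C(1+\sqrt\mu)$, and so $\mu\le C$.
\end{proof}

\end{document}
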